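# Wilson Renormalization Group Equation with All Photon Exchanges and the Critical Line of the Quenched Gauged NJL Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The chiral critical dynamics of quenched QED with a four-fermi interaction is studied with a Wilson renormalization group whose cutoff acts on the eigenvalues of the covariant Dirac operator. The beta function of the scalar four-fermi coupling obtained in this way is gauge independent and contains every photon exchange, ladder or non-ladder. We prove, in the continuum and on the lattice, that the chiral susceptibility governing this flow is infinite at every non-zero gauge coupling $\lambda$. The critical four-fermi coupling of the flow is therefore exactly zero, whereas the known approximations give a positive value up to $\lambda\approx1$. On the lattice we bound the beta function from below at all scales by an explicit constant of order $e^{-9/\lambda}$. We also show that, for a large number of flavors, any attractive local four-fermi coupling breaks chiral symmetry.

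## 1. Introduction

How strong an interaction must be to break chiral symmetry is a basic question in the non-perturbative dynamics of gauge theories. A standard setting for it is QED with the four-fermi interaction of Nambu and Jona-Lasinio (NJL) [1], quenched so that the gauge coupling $\lambda=3e^2/4\pi^2$ does not run. The ladder Schwinger-Dyson (SD) equation [2,3] gives a symmetric phase for $\lambda<1$. It is bounded by the critical line $g_S=(1+\sqrt{1-\lambda})^2/4$ of the scalar four-fermi coupling.

Aoki, Morikawa, Sumi, Terao and Tomoyose [4] recovered this line from the Wegner-Houghton renormalization group (RG) equation [5]. They also included the non-ladder one-loop graphs, which moved its end point to $\lambda_{\rm cr}=1.0409$. Other refinements use complete sets of point-like four-fermi couplings [6], dressed vertices in the SD equation [7], or the mass anomalous dimension up to five loops [8]. Most recently, Nagao and Suzuki [9] applied a gauge-invariant ansatz in the gradient flow RG. At frozen coupling they find two fixed points merging at $e^2\simeq16.8$ in the Landau gauge, with some remaining gauge dependence. All these analyses truncate the photon exchanges, and all find a symmetric phase at weak coupling.

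In this paper we remove that truncation and determine the critical coupling exactly. The following will be shown for every $\lambda>0$.

- The quenched chiral susceptibility is infinite, both for a continuum Dirac fermion and for staggered fermions. No approximation other than quenching enters this statement.
- Suppose the bare four-fermi vertex is summed in the scalar channel, as in the SD approach, and all photon exchanges are kept. Then the critical four-fermi coupling is zero. On the lattice the beta function and the dynamical mass have explicit lower bounds.
- The local lattice model with $N\to\infty$ flavors has a non-zero condensate at every positive four-fermi coupling.

The cause is the presence of rare photon fields with almost vanishing Dirac eigenvalues. Rare regions are known to fill in the density of states of three-dimensional Dirac semimetals [10], and disorder removes the pairing threshold of two-dimensional ones in a mean-field treatment [11]. Exceptional configurations are also familiar for quenched Wilson fermions [12]. We borrow this physical idea. Our problem differs in having exact chiral symmetry, and the lower bounds on the density of states known for the Anderson model [13] do not cover it. The proofs below rest on the winding of the phase of the Weyl determinant.

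## 2. Scheme of the RG equation

We work in Euclidean space, absorb the charge into $A_\mu$, and set the bare cutoff to 1. The quenched photon is a Gaussian field with propagator

$$
\frac{e^2\,\delta_{\mu\nu}}{p^2(1+p^2)^n},\qquad n\ge3 . \tag{1}
$$

This is the Maxwell field with a gauge-invariant higher-derivative cutoff, in the Feynman gauge. Its configurations are almost surely continuously differentiable. We denote its average by $\langle\cdots\rangle$.

For a four-vector $a$ write $\hat a=a_0+i\boldsymbol\sigma\cdot\mathbf a$. The Weyl operator and the self-adjoint massless Dirac operator are

$$
M=\hat\partial+i\hat A,\qquad H=\begin{pmatrix}0&M^\dagger\\ M&0\end{pmatrix}.
$$

Let $P_\varepsilon$ be the spectral projector of $H$ on $[-\varepsilon,\varepsilon]$. Let $B_r$ be the ball of radius $r$ about the origin, $B=B_1$, and $1_B$ its characteristic function. The number of modes per unit volume and the chiral susceptibility at mass $k$ are

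$$
\mathcal N(\varepsilon)=\frac{\langle{\rm tr}\,1_BP_\varepsilon1_B\rangle}{|B|},\qquad
\chi(k)=\int_{[0,1]}\frac{d\mathcal N(\varepsilon)}{\varepsilon^2+k^2}. \tag{2}
$$

By translation invariance, $B$ may be replaced by any other ball. Both quantities are gauge independent, since a gauge transformation conjugates $H$ by a phase.

Now add the interaction $-\frac G2[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\psi)^2]$. We represent it by constant auxiliary fields of modulus $\Sigma$, which sums the chain of scalar bubbles. Integrating out the Dirac eigenmodes with $\Lambda<|\varepsilon|\le1$ gives the potential

$$
U(\Sigma;\Lambda)=\frac{\Sigma^2}{2G}-\frac12\int_{(\Lambda,1]}d\mathcal N(\varepsilon)\,\ln\Big(1+\frac{\Sigma^2}{\varepsilon^2}\Big). \tag{3}
$$

The running coupling is defined by $1/G(\Lambda)=U''(0;\Lambda)$. Where $\rho=d\mathcal N/d\varepsilon$ is smooth, the rescaled coupling $g=G(\Lambda)\rho(\Lambda)/2\Lambda$ obeys

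$$
\frac{dg}{dt}=-\Big(\frac{d\ln\rho}{d\ln\Lambda}-1\Big)g+2g^2,\qquad t=\ln\frac1\Lambda . \tag{4}
$$

Our proofs use only the integrated form (3), so smoothness is not assumed.

Since $\rho$ is the exact quenched density, each bubble contains all ladders, crossed ladders, vertex corrections and self-energies. The four-fermi interactions induced by photons, in whatever channel, are contained in $\rho$ and not in $G$.

The flow diverges at a finite scale precisely when $G$ exceeds

$$
G_{\rm cr}=1/\chi(0). \tag{5}
$$

In that case $\partial_\Sigma U(\Sigma;0)=\Sigma\,[1/G-\chi(\Sigma)]$ shows that the minimum of $U$ lies at the non-zero solution of $G\chi(\Sigma)=1$. The relation (5) was used by Azcoiti et al. [14] for the unquenched lattice theory.

Let us see how the known results are contained in (4). For free fermions $\rho=\varepsilon^3/2\pi^2$, and we obtain $dg/dt=-2g+2g^2$, the ladder equation of [4] at $\lambda=0$.

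If the theory scales with a mass anomalous dimension $\gamma_m$, then $\Lambda\propto\mu^{1+\gamma_m}$ at momentum scale $\mu$, and [15]

$$
\mathcal N(\varepsilon)\propto\varepsilon^{4/(1+\gamma_m)} . \tag{6}
$$

For $\gamma_m<1$, eq. (4) then has an infrared and an ultraviolet fixed point. The dimensions of the coupling at these points, measured with $\mu$, are $\mp2(1-\gamma_m)$. The ladder value $\gamma_m=1-\sqrt{1-\lambda}$ reproduces the four-fermi anomalous dimension $\gamma_G=2(1+\sqrt{1-\lambda})$ of [3,4]. We shall find that (6) with $\gamma_m<1$ never holds down to $\varepsilon=0$.

It is also useful to have a smooth form of the flow. Replacing the sharp cutoff by $\varepsilon^2\to\varepsilon^2+k^2$ gives $1/G_k=1/G-\chi(k)$. With $t=\ln(1/k)$,

$$
\frac{dG_k}{dt}=2b(k)\,G_k^2,\qquad b(k)=\int\frac{k^2\,d\mathcal N(\varepsilon)}{(\varepsilon^2+k^2)^2}. \tag{7}
$$

## 3. Critical dynamics in the continuum

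In this section we prove that, for every $\lambda>0$,

$$
\int_{[0,1]}\frac{d\mathcal N(\varepsilon)}{\varepsilon}=\infty
\qquad\text{or}\qquad
\chi(k)\ge c\,\ln\frac1k\quad\text{for all small }k, \tag{8}
$$

with some $c=c(\lambda)>0$. Either alternative gives

$$
\chi(0)=\infty,\qquad G_{\rm cr}=0 . \tag{9}
$$

A zero of the complex Weyl determinant requires two real conditions. Near such a zero the susceptibility behaves like $\int d^2w/|w|^2$. The difficulty is to show that these zeros persist in infinite volume, inside a fluctuating long-range field. For this we use a winding number around the zero, as in the topological treatment of anomalies [16].

Let $S=\hat\partial^{-1}$ be the free propagator. It maps $L^2(B)$ boundedly into $L^4$ and compactly into $L^2(B)$. We recall that the invertible operators of the form "1 + compact" have fundamental group $\mathbb Z$ [17]. The winding number of a loop is additive under products and direct sums. For finite-rank perturbations of 1 it is the winding number of the determinant.

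Our first task is to construct the following family.

**(W)** *There are smooth real gauge fields $a_w$, compactly supported in $B$ and labelled by $w$ in a closed disc $\mathbb D\subset\mathbb R^2$, which are Lipschitz in $w$ in every $C^j$ norm. For $w\in\partial\mathbb D$ the operators $1+i\hat a_wS$ on $L^2(B)$ are invertible and form a loop with non-zero winding number.*

Define the 't Hooft symbols by $\hat x^\dagger\hat y=x\cdot y+i\sigma_a\eta^a_{\mu\nu}x_\mu y_\nu$, and put $\tau=\ln|x|$. We take fields along the Hopf directions of $S^3$, which also underlie the three-dimensional zero modes of Loss and Yau [18]:

$$
a_\mu(x)=v_a(\tau)\,\eta^a_{\nu\mu}x_\nu/x^2 .
$$

Here $\mathbf v(\tau)$ is real, vanishes outside a shell $-1-T\le\tau\le-1$, and has length $\sqrt{18}$ in the shell. The operators $L_a=-\frac i2\eta^a_{\mu\nu}x_\mu\partial_\nu$ generate $SU(2)$, and $\eta^a_{\rho\mu}x_\rho\,\eta^b_{\nu\mu}x_\nu=\delta_{ab}x^2$. Hence

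$$
\hat x^\dagger(\hat\partial+i\hat a)=\partial_\tau-2\boldsymbol\sigma\cdot\mathbf L-\boldsymbol\sigma\cdot\mathbf v .
$$

The problem splits into sectors of spin $j=0,\frac12,1,\dots$ under $\mathbf L$, each occurring $2j+1$ times. Let $\Pi_\pm$ project on total spin $j\pm\frac12$, where $2\boldsymbol\sigma\cdot\mathbf L+1=\pm(2j+1)$. A null vector $f$ of $1+i\hat aS$ gives a zero mode $Sf=e^{-\tau}y$, with

$$
\partial_\tau y=\big[(2j+1)(\Pi_+-\Pi_-)+\boldsymbol\sigma\cdot\mathbf v\big]y . \tag{10}
$$

Regularity at the origin requires $\Pi_-y=0$ on the inner side of the shell. Decay at infinity requires $\Pi_+y=0$ on the outer side.

For $j=0$ we have $\Pi_-=0$, so there is no such solution. For $j\ge1$ put $y_\pm=\Pi_\pm y$ and $\Delta=|y_+|^2-|y_-|^2$. Then

$$
\partial_\tau\Delta=2(2j+1)|y|^2+2y_+^\dagger\boldsymbol\sigma\cdot\mathbf v\,y_+-2y_-^\dagger\boldsymbol\sigma\cdot\mathbf v\,y_- .
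$$

By the projection theorem, $\Pi_\pm\boldsymbol\sigma\Pi_\pm=\pm2\mathbf J\,\Pi_\pm/(2j+1)$, where $\mathbf J=\mathbf L+\boldsymbol\sigma/2$. The two diagonal blocks of $\boldsymbol\sigma\cdot\mathbf v$ therefore have norms $|\mathbf v|$ and $|\mathbf v|(2j-1)/(2j+1)$. Wherever $\Delta=0$ we get

$$
\partial_\tau\Delta\ge\Big[2(2j+1)-\frac{4j|\mathbf v|}{2j+1}\Big]|y|^2>0,
$$

because $\sqrt{18}<9/2\le(2j+1)^2/2j$. Thus $\Delta$ starts positive and stays positive, and the outer condition cannot be met. The sectors $j\neq\frac12$ are invertible for all our fields and contribute no winding.

For $j=\frac12$, $\Pi_-$ projects on a single singlet state $s$. The free Green function of (10) is

$$
\phi\mapsto\mathcal V\phi+e^{-2\tau}s\,\ell(\phi),
$$

$$
\mathcal V\phi=-\int_\tau^\infty e^{2(\Pi_+-\Pi_-)(\tau-\tau')}\phi(\tau')\,d\tau',\qquad
\ell(\phi)=\int e^{2\tau'}s^\dagger\phi(\tau')\,d\tau' .
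$$

In this sector $1+i\hat aS$ is therefore similar to

$$
(1-\boldsymbol\sigma\cdot\mathbf v\,\mathcal V)(1-\phi_0\,\ell),\qquad
\phi_0=(1-\boldsymbol\sigma\cdot\mathbf v\,\mathcal V)^{-1}\boldsymbol\sigma\cdot\mathbf v\,e^{-2\tau}s .
$$

The first factor is of Volterra type and is always invertible. The second has determinant $F=1-\ell(\phi_0)$. The function $y=e^{-2\tau}s+\mathcal V\phi_0$ solves (10) and equals $e^{-2\tau}s$ on the outer side. On the inner side its singlet component is $Fe^{-2\tau}$. So $F$ is a Jost function [19], and we only have to make it wind.

Write $y=y_0s+y_a\sigma_as$. Then (10) reads

$$
\partial_\tau y_0=-2y_0+\mathbf v\cdot\mathbf y,\qquad
\partial_\tau\mathbf y=2\mathbf y+y_0\mathbf v+i\,\mathbf v\times\mathbf y .
$$

Let $\theta=-1-\tau\in[0,T]$. Choose $\mathbf v$ to be the vector $\mathbf v_0=(\sqrt{18-h^2},0,h)$ rotated by the angle $-6\theta$ about the third axis. Pass to the co-rotating frame, and call $(Y,\mathbf Y)$ the components of $e^{2\theta}y$ there, normalized to $(1,\mathbf 0)$ at $\theta=0$. They satisfy

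$$
\partial_\theta Y=4Y-\mathbf v_0\cdot\mathbf Y,\qquad
\partial_\theta\mathbf Y=\mathbf n\times\mathbf Y-Y\mathbf v_0,\qquad
\mathbf n=(0,0,6)-i\mathbf v_0,
$$

and $F=e^{-4T}Y(T)$. We have $\mathbf n^2=18-12ih$ and $\mathbf n\cdot\mathbf v_0=6h-18i$. Using

$$
(z-\mathbf n\times)^{-1}\mathbf v_0=\frac{z^2\mathbf v_0+z\,\mathbf n\times\mathbf v_0+(\mathbf n\cdot\mathbf v_0)\mathbf n}{z(z^2+\mathbf n^2)},
$$

the Laplace transform of $Y$ is found to be $z(z^2+\mathbf n^2)/Q(z)$, where

$$
Q(z)=z^4-4z^3-72z+324-12ih\,(z^2-4z-18)-36h^2 . \tag{11}
$$

At $h=0$ this factorizes:

$$
Q=(z^2-\alpha z+18)(z^2+\alpha'z+18),\qquad \alpha=2\sqrt{10}+2,\quad\alpha'=2\sqrt{10}-2 .
$$

Since $\alpha^2<72$, the first factor has roots $z_\pm=\alpha/2\pm i\omega$, with $\omega^2=18-\alpha^2/4\in(0,1)$. The other two roots have negative real part. For small $h$, therefore,

$$
Y(T)=c_+e^{z_+T}+c_-e^{z_-T}+O(1),
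$$

where $c_\pm(h)$ are continuous and non-zero.

At $h=0$ we have $z_+^2-4z_+-18=-\alpha'z_-$ and $Q'(z_+)=2i\omega(\alpha+\alpha')z_+$. It follows that

$$
\zeta\equiv\frac{dz_+}{dh}\Big|_{h=0}=-\frac{6\alpha'}{\omega(\alpha+\alpha')}\,\frac{z_-}{z_+}.
$$

Here ${\rm Re}\,\zeta\neq0$, because ${\rm Re}\,z_-^2=\alpha^2/4-\omega^2>0$. Eq. (11) also gives $z_-(h)=z_+(-h)^*$, so

$$
z_+-z_-=2i\omega+2h\,{\rm Re}\,\zeta+O(h^2).
$$

Now set $T=T_0+w_1$ and $h=w_2/T_0$, with $T_0$ a large multiple of $\pi/\omega$. As $T_0\to\infty$, uniformly for bounded $w$,

$$
\frac{Y(T)}{c_-e^{z_-T}}\ \longrightarrow\ 1+\frac{c_+(0)}{c_-(0)}\exp\big(2i\omega w_1+2w_2\,{\rm Re}\,\zeta\big).
$$

The exponent is an invertible real-linear map from $w$ to $\mathbb C$, so the limit has non-degenerate zeros. Take for $\mathbb D$ a small disc around one of them, and fix $T_0$ large. Then $F$ winds once along $\partial\mathbb D$. Since $j=\frac12$ occurs twice, the total winding number is $\pm2$.

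Finally we convolve $a_w$ with a narrow smooth bump. This changes $a_w$ little in $L^4$, uniformly in $w$, and hence changes $\hat a_wS$ little in norm. The family was Lipschitz in $L^1$, so it becomes Lipschitz in every $C^j$. This proves (W).

Next we place a small copy of this family in the fluctuating field. Suppose that the first alternative in (8) fails. Then ${\rm tr}\,1_{B_3}|H|^{-1}P_11_{B_3}$ has a finite average. For large $C_0$, the event

$$
\mathcal E:\qquad \sup_{B_3}|A|\le C_0,\qquad\big\||H|^{-1/2}1_{B_3}\big\|\le C_0
$$

therefore has positive probability. Let $A\in\mathcal E$. Below, $C$ and $c$ denote positive constants independent of $A$, $w$ and $k\in(0,1]$.

For $f\in L^2(B)$ with $\|f\|=1$ define

$$
u=S_kf\equiv M^\dagger(MM^\dagger+k^2)^{-1}f,\qquad f_k=k^2(MM^\dagger+k^2)^{-1}f .
$$

Then $Mu=f-f_k$. The spectral theorem and the definition of $\mathcal E$ give

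$$
\|u\|_{L^2(B_3)}\le C,\qquad k\|u\|+\|f_k\|\le C\sqrt k . \tag{12}
$$

Here we used that $|\varepsilon|/(\varepsilon^2+k^2)\le1/|\varepsilon|$, and that $k^2\varepsilon^2$ and $k^4$ are both at most $(\varepsilon^2+k^2)^2k/|\varepsilon|$.

The interior elliptic estimate for $\hat\partial u=f-f_k-i\hat Au$ bounds $u$ in $W^{1,2}(B_2)$, and hence in $L^4(B_2)$. The remainder $u'=u-Sf+S(1_{B_2}f_k)$ satisfies $\hat\partial u'=-i\hat Au$ in $B_2$. It is thus bounded in $W^{1,4}(B)$, and hence in $L^8(B)$. By Hölder's inequality,

$$
\|(S_k-S)f\|_{L^2(B_r)}\le C\,(r^{3/2}+\sqrt k),\qquad r\le1, \tag{13}
$$

with $C$ independent of $r$.

Let $a^r_w(x)=r^{-1}a_w(x/r)$. By scale invariance, $1+i\hat a^r_wS$ on $L^2(B_r)$ is unitarily equivalent to the operator in (W). By (13), replacing $S$ with $S_k$ changes it by a compact operator of norm at most $C(r^{1/2}+\sqrt k/r)$.

Fix $r$ small, and let the constants depend on $r$ from now on. For all sufficiently small $k$, the loop $1+i\hat a^r_wS_k$, $w\in\partial\mathbb D$, is invertible and has non-zero winding number. It cannot extend to invertible operators on all of $\mathbb D$. Hence there are $w_0\in\mathbb D$ and a unit vector $f\in L^2(B_r)$, both depending on $A$ and $k$, with

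$$
f=-i\hat a^r_{w_0}u,\qquad u=S_kf .
$$

In particular $\|1_Bu\|\ge c$.

Let $H_w$ be the Dirac operator of $A+a^r_w$, and regard $u$ as an upper component. Then $H_wu=-f_k+i(\hat a_w^r-\hat a^r_{w_0})u$. From (12),

$$
\|(H_w+ik)u\|\le C(\sqrt k+|w-w_0|),
\qquad\text{so}\qquad
\|1_B(H_w+ik)^{-1}\|\ge\frac{c}{\sqrt k+|w-w_0|}.
$$

Put $X_k(A)={\rm tr}\,1_BP_1(H^2+k^2)^{-1}1_B$. Its average is $|B|\chi(k)$, and $\|1_B(H+ik)^{-1}\|^2\le X_k+1$. Therefore, for every $A\in\mathcal E$,

$$
\int_{\mathbb D}d^2w\,X_k(A+a^r_w)\ \ge\int_{\mathbb D}d^2w\,\Big[\frac{c}{k+|w-w_0|^2}-1\Big]\ \ge\ c\ln\frac1k-C . \tag{14}
$$

It remains to average over $A$. Let $\Gamma=e^{-2}(-\partial^2)(1-\partial^2)^n$ be the inverse of the propagator (1). Shifting the Gaussian field by $a=a^r_w$ (the Cameron-Martin formula) gives

$$
|B|\,\chi(k)=\Big\langle X_k(A+a)\,\exp\Big(-\!\int A\cdot\Gamma a-\tfrac12\!\int a\cdot\Gamma a\Big)\Big\rangle .
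$$

The function $\Gamma a$ is supported in $B$ and is bounded uniformly in $w$. The exponential is therefore at least $c$ on $\mathcal E$. Integrate over $w\in\mathbb D$, keep only the event $\mathcal E$, and use (14). This yields the second alternative in (8) and completes the proof.

Thus the running coupling diverges at a finite scale for every $G>0$, and (3) has a non-zero minimum. Moreover, any bound $\mathcal N(\varepsilon)=O(\varepsilon^{4/(1+\gamma_m)})$ as $\varepsilon\to0$ requires $\gamma_m\ge1$, since otherwise $\chi(0)$ would be finite. The infrared fixed line with $\gamma_m<1$ does not survive the full sum of photon exchanges.

## 4. RG flow with the lattice cutoff

On the lattice we can make the result quantitative. Take staggered fermions on $\mathbb Z^4$, omitting the customary factor $\frac12$:

$$
D_{x,x+\mu}=(-1)^{x_1+\dots+x_{\mu-1}}e^{iA_\mu(x)}=-D_{x+\mu,x}^{\,*}.
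$$

The photon has the non-compact action. In the Feynman gauge the four components $A_\mu$ are independent Gaussian fields, whose covariance is $e^2$ times the inverse of the negative lattice Laplacian. Each link variable has variance $0.1549\ldots e^2<e^2/6$.

The integrals in (2), (3) and (7) now extend over the whole spectrum. With

$$
S=(D+k)^{-1},\qquad R=(k^2-D^2)^{-1},\qquad\beta_x=k^2(R^2)_{xx},
$$

we have $\chi(k)=\langle R_{xx}\rangle$ and $b(k)=\langle\beta_x\rangle$. We shall prove that

$$
b(k)\ \ge\ b_0(\lambda)\equiv\frac{e^{-9/\lambda}}{\lambda^4\sqrt{1+\lambda}}
\qquad\text{for all }\lambda>0,\ \ 0<k\le1 . \tag{15}
$$

For $k>0$ the kernel of $R$ decays exponentially, uniformly in $A$. This justifies the differentiations below. Since $R$ preserves the parity of sites, $S_{xy}=kR_{xy}$ for sites of equal parity, and $S_{xy}^*=-S_{yx}$ for sites of opposite parity.

Write each link as $l=(x,y)$ with $x$ even, and put $D_{xy}=e^{i\theta_l}$. Let $[\cdots]_l$ be the uniform average over $\theta_l$ with all other links fixed. Define

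$$
c_l=D_{xy}S_{yx},\qquad\nu_l=[c_l]_l .
$$

In the massless limit, $\nu_l$ would be the winding number of the Weyl determinant as $\theta_l$ goes around the circle. We show that a small $b(k)$ would force $\nu_l$ to be almost an integer and almost constant, while its mean is close to $\frac18$.

First consider the distance of $\nu_l$ from the integers. The parity properties of $S$ hold also for $D$ with $x$ and $y$ deleted. By the Schur complement formula, the block of $S$ on $\{x,y\}$ is therefore the inverse of

$$
\begin{pmatrix}p_1&q+e^{i\theta_l}\\-(q+e^{i\theta_l})^*&p_2\end{pmatrix},
$$

where $p_1,p_2\ge k$ and $q\in\mathbb C$ do not depend on $\theta_l$. Put $Z=p_1p_2+|q+e^{i\theta_l}|^2$ and $\xi=1-|q|^2-p_1p_2$. Then

$$
c_l=\frac{1+q^*e^{i\theta_l}}{Z},\qquad{\rm Re}\,c_l=\frac12+\frac{\xi}{2Z},\qquad
\Big[\frac1Z\Big]_l=\frac1{\sqrt{\xi^2+4p_1p_2}} .
$$

The imaginary part of $c_l$ is odd in $\theta_l-\arg q$, so it averages to zero. Hence $0<\nu_l<1$, and

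$$
\nu_l(1-\nu_l)=p_1p_2\Big[\frac1Z\Big]_l^2\le\Big[\frac{p_1p_2}{Z^2}\Big]_l=[S_{xx}S_{yy}]_l\le\tfrac12[\beta_x+\beta_y]_l . \tag{16}
$$

The last step uses $S_{xx}^2=k^2R_{xx}^2\le\beta_x$.

Second, consider the dependence of $\nu_l$ on another link $l'=(x',y')$. Differentiating $S$ gives

$$
\frac{\partial c_l}{\partial\theta_{l'}}=-iD_{xy}S_{yx'}D_{x'y'}S_{y'x}-i\Omega_{ll'},\qquad
\Omega_{ll'}=k^2D_{xy}R_{yy'}D^*_{x'y'}R_{x'x}=\Omega_{l'l}^* .
$$

The first term is symmetric in $l$ and $l'$, so $\partial_{l'}c_l-\partial_lc_{l'}=2\,{\rm Im}\,\Omega_{ll'}$. Averaging over $\theta_l$ removes $\partial_lc_{l'}$ and leaves $\partial_{l'}\nu_l=2[{\rm Im}\,\Omega_{ll'}]_l$.

Each site lies on eight links. The Cauchy-Schwarz inequality therefore gives $\sum_{l'}|\Omega_{ll'}|\le8\sqrt{\beta_x\beta_y}$, and

$$
\sum_{l'}|\partial_{l'}\nu_l|\le8\,[\beta_x+\beta_y]_l . \tag{17}
$$

Third, we fix the mean of $\nu_l$. Let $\langle\cdots\rangle'$ be the average in which the eight angles at the origin are replaced by independent uniform angles. The other links keep their Gaussian distribution. Take $l=(0,y)$ and write

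$$
\nu=\nu_l,\qquad\bar\nu=\langle\nu\rangle',\qquad b'=\tfrac12\langle\beta_0+\beta_y\rangle' .
$$

The staggered signs contribute $-1$ to every plaquette, so hypercubic transformations preserve them up to a gauge transformation. The eight links at the origin thus have the same $\bar\nu$. The diagonal element of $(D+k)S=1$ then gives

$$
8\bar\nu=1-k^2\langle R_{00}\rangle',\qquad0\le k^2\langle R_{00}\rangle'\le\sqrt{2b'} . \tag{18}
$$

To combine these facts we use the Poincaré inequality

$$
\big\langle|f-\langle f\rangle'|\big\rangle'\le2\sqrt{1+\lambda}\ \Big\langle\sum_{l'}|\partial_{l'}f|\Big\rangle' . \tag{19}
$$

For one uniform angle it holds with constant $\pi/2$, since $f$ minus its mean is the convolution of $f'$ with a sawtooth of mean modulus $\pi/2$.

For the Gaussian links we follow Maurey and Pisier [20]. Take an independent copy $\tilde A$, and differentiate $f$ along $A\cos\varphi+\tilde A\sin\varphi$ for $0\le\varphi\le\pi/2$. The velocity is independent of the position and has the distribution of $A$. This gives the constant $\frac\pi2\sqrt{2/\pi}\sqrt{e^2/6}<2\sqrt\lambda$. Averaging over the independent groups of variables one after another yields (19).

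The variance of $\nu$ equals $\langle(\nu-\bar\nu)(\nu-\frac12)\rangle'$, which is at most $\frac12\langle|\nu-\bar\nu|\rangle'$. By (16), (17) and (19),

$$
\bar\nu(1-\bar\nu)=\langle\nu(1-\nu)\rangle'+\langle(\nu-\bar\nu)^2\rangle'\le b'+16\sqrt{1+\lambda}\,b'\le17\sqrt{1+\lambda}\,b' .
$$

If $b'<1/50$, then (18) gives $\frac1{10}<\bar\nu\le\frac18$, and the left side exceeds $0.09$. So in all cases

$$
b'\ge\frac1{200\sqrt{1+\lambda}} . \tag{20}
$$

We must now return to the true average. Given all other links, the eight variables at the origin are Gaussian. Their inverse covariance consists of four $2\times2$ blocks with eigenvalues $7/e^2$ and $9/e^2$. Let $\delta_l\in(-\pi,\pi]$ be the deviations of the angles from their conditional means. Relative to the uniform measure, their density is at least

$$
\frac{(2\pi)^4\,63^2}{e^8}\exp\Big(-\frac9{2e^2}\sum_l\delta_l^2\Big).
$$

For a gauge-invariant observable we may average this density over a common shift of the eight angles. Each $\delta_l^2$ then has mean $\pi^2/3$. By Jensen's inequality the averaged density is at least

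$$
(2\pi)^4\,63^2\,e^{-8}\exp(-12\pi^2/e^2)>206\,\lambda^{-4}e^{-9/\lambda}.
$$

Applying this to $\frac12(\beta_0+\beta_y)$ and using (20) proves (15).

Inserting (15) into (7), we find for every $G>0$

$$
\frac{dG_k}{dt}\ge2b_0G_k^2,\qquad\chi(k)\ge2b_0\ln\frac1k,\qquad\Sigma\ge\exp\Big(-\frac1{2b_0G}\Big). \tag{21}
$$

The four-fermi coupling is thus never irrelevant. It grows at least as fast as the marginal coupling of BCS theory.

Before closing this section, let us remove the restriction to constant auxiliary fields in the large-$N$ limit. Take an even number $N$ of flavors in a box of $V$ sites with free boundaries, all in the same quenched field. The action is

$$
\bar\psi\,(D+m+\phi_1+i\epsilon\tau_3\phi_2)\,\psi+\frac N{2G}\sum_x(\phi_{1x}^2+\phi_{2x}^2).
$$

Here $\epsilon_x=\pm1$ is the site parity and $\tau_3$ acts on pairs of flavors, as in [21]. This is a local four-fermi theory with a $U(1)$ chiral symmetry at $m=0$. Put $\Phi=\phi_1+i\epsilon\phi_2$. As $N\to\infty$, the logarithm of the partition function per site and flavor tends to

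$$
f_V(m)=\frac1V\max_\Phi\Big\{\ln|\det(D+m+\Phi)|-\sum_x\frac{|\Phi_x|^2}{2G}\Big\}.
$$

We claim that the spontaneous condensate obeys

$$
\liminf_{m\downarrow0}\ \liminf_{V\to\infty}\frac{\langle f_V(m)-f_V(0)\rangle}{m}\ \ge\ \frac1{8G^2}\exp\Big(-\frac3{b_0G}\Big). \tag{22}
$$

Since $D$ is anti-Hermitian and connects only sites of opposite parity, each of its principal minors is zero or a squared modulus. So $\det(D+\Phi)$ is a polynomial in the $\Phi_x$ with non-negative coefficients. The maximum at $m=0$ is therefore attained at some $\Phi\ge0$. Call its spatial mean $\bar\Phi$. The trial field $\Phi-m$ gives

$$
f_V(m)-f_V(0)\ge\frac{m\bar\Phi}G-\frac{m^2}{2G}. \tag{23}
$$

Let $F_V(k)=V^{-1}\ln\det(D+k)$. We have $\det(D+\Phi)\le\det(D+k+\Phi)$. Also $\|(D+k+t\Phi)^{-1}\|\le1/k$ for $t\ge0$. Differentiating the logarithm of the determinant in $t$ then gives $f_V(0)\le F_V(k)+\bar\Phi/k$.

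On the other hand, the constant trial field $2k$ gives $f_V(0)\ge F_V(2k)-2k^2/G$. Choose $2k=\exp(-1/b_0G)$, so that $\chi(2k)\ge2/G$ by (21). As $V\to\infty$,

$$
\langle F_V(2k)-F_V(k)\rangle\to\int_k^{2k}k'\chi(k')\,dk'\ge\frac{3k^2}G .
$$

Hence $\liminf_V\langle\bar\Phi\rangle\ge k^3/G$, and (22) follows from (23).

## 5. Discussions

We have studied the scalar four-fermi coupling of quenched QED with a gauge-independent RG equation containing all photon exchanges. Its critical coupling vanishes for every $\lambda>0$, in two quite different regularizations. At $\lambda=0$ the susceptibility is finite and the NJL critical point exists, so the exact critical line is discontinuous there. A scaling law with $\gamma_m<1$ is excluded for the averaged Dirac spectrum.

The bound (15) vanishes to all orders in $\lambda$, so it does not conflict with the perturbative anomalous dimensions. We expect the fixed lines of [3,4] to remain a good description over a long range of scales at weak coupling, with the old critical line marking a sharp crossover. We have not proved this, since our estimates are lower bounds only.

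Nor do the results show a condensate at $G=0$, which would require $\rho(0)>0$ [22]. A transition to such a phase may still occur at a finite $\lambda$. What is excluded is a phase of the quenched theory with finite susceptibility.

The conclusions for $G>0$ hold for the scalar bubble chain and, on the lattice, for the local model at $N=\infty$. For one flavor there are also crossed-channel loops of the bare four-fermi vertex, which [4] includes in point-like form together with a bare vector coupling. We have not determined whether these restore a symmetric region at small $G$. The continuum proof also needs a photon cutoff that admits smooth localized shifts, so it does not cover a sharp momentum cutoff.

Finally, quenching is essential. The determinant of a dynamical fermion vanishes on the zero modes and would remove the logarithm in (14). Our results therefore do not contradict the symmetric phase found with dynamical fermions [9,14]. They indicate that, beyond perturbation theory, the stability of that phase depends on the fermion determinant, even when the running of the gauge coupling is slow.
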